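\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\title[The $s$-perimeter as $s\searrow0$]{The $s$-perimeter as $s\searrow0$: complete expansion and convergence of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the $s$-perimeter in a bounded set $\Omega$ to all orders as $s\searrow0$, with no regularity of $\Omega$. The expansion is uniform along $s$-minimal sets, for all exterior data, if $\Omega$ has finite $\sigma$-perimeter for some $\sigma>0$. For open $\Omega$ the underlying uniform bound is equivalent to this condition. We obtain the term of order $s$ in the $\Gamma$-expansion, and show that at order $s^2$ the minimal energy departs from the pointwise expansion. We also prove density and $C^{1,\gamma}$ estimates that hold uniformly down to $s=0$, and find the sharp threshold for complete stickiness.
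\end{abstract}
\maketitle

\section{Introduction}

Let $K_s(z):=|z|^{-n-s}$ and $L_s(A,B):=\int_A\int_BK_s(x-y)\,dy\,dx$. For $s\in(0,1)$, the $s$-perimeter of $E\subseteq\R^n$ in $\Omega$, introduced in \cite{CRS}, is
\[
\Per_s(E;\Omega):=L_s(E\cap\Omega,\CC E)+L_s(E\setminus\Omega,\Omega\setminus E),
\]
where $\CC E:=\R^n\setminus E$. All sets are measurable and are identified up to null sets. We write $\Per_s(A):=L_s(A,\CC A)$, $\omega:=\HH^{n-1}(S^{n-1})$ and
\[
\alpha_s(E):=s\int_{E\setminus B_1}K_s,\qquad
\mu_s(E):=\big(\omega-\alpha_s(E)\big)|E\cap\Omega|+\alpha_s(E)|\Omega\setminus E|.
\]
Dipierro, Figalli, Palatucci and Valdinoci \cite[Theorem 2.5]{DFPV}, building on \cite{MS}, proved that
\begin{equation}\label{old}
\lim_{s\searrow0}s\Per_s(E;\Omega)=\lim_{s\searrow0}\mu_s(E)
\end{equation}
when $\Omega$ is a bounded open set of class $C^{1,\gamma}$, $\Per_\sigma(E;\Omega)<\infty$ for some $\sigma$, and $\alpha_s(E)$ has a limit.

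This leading term has since been found on manifolds \cite{CG}, for functions \cite{DFP} and for metric-valued maps \cite{Pin}. The next term was identified in \cite{DNP} for sets of finite measure in $\R^n$. The closest work to ours is that of De Luca, Palatucci, Piccinini and Ponsiglione \cite{DPPP}. For Lipschitz $\Omega$ and a fixed exterior datum, they prove that $\Per_s-\mu_s/s$ $\Gamma$-converges in $L^1$, with compactness, and they deduce a selection principle for minimizers.

Concerning the shape of minimizers, Bucur, Lombardini and Valdinoci \cite{BLV} treat $C^2$ domains and data with $\limsup\alpha_s<\omega/2$. They show that, for small $s$, an $s$-minimal set is either empty in $\Omega$ or dense at a small scale. They exclude the second case only when the datum does not surround $\Omega$. Tsiamis \cite{Tsi} proves perimeter bounds uniform as $s\searrow0$, together with compactness and pinching theorems for stable cones, and classifies these cones in $\R^3$ for small $s$.

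Here we replace \eqref{old} by a convergent series (Theorem \ref{T1}). For a fixed set this is elementary. The main point is that the series can be used along minimizers, which move with $s$ (Theorem \ref{T2}). This carries the expansion of \cite{DPPP} one order further, on a much larger class of domains (Theorem \ref{T3}). Example \ref{EX} shows that the same rule fails at the following order. We then upgrade the convergence of minimizers from $L^1$ to $C^1$ off a small singular set (Theorem \ref{T4} and Corollary \ref{COR}), in analogy with the results of \cite{CV} for $s\nearrow1$. Finally, Theorem \ref{T5} removes the dense alternative of \cite{BLV} for all data.

Section \ref{S2} contains the statements and Section \ref{S3} the proofs.

\section{List of the main results}\label{S2}

Define
\begin{equation}\label{R}
R_s(E):=\int_\Omega\int_{\R^n}|\chi_E(x)-\chi_E(y)|\Big[\Big(1-\frac{\chi_\Omega(y)}2\Big)K_s(x-y)-\chi_{\CC B_1}(y)K_s(y)\Big]dy\,dx.
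\end{equation}
Let $P_k(E)$ be the same integral with $K_s(z)$ replaced by $(-\log|z|)^kK_0(z)/k!$.

\begin{theorem}\label{T1}
Let $\Per_\sigma(E;\Omega)<\infty$ for some $\sigma\in(0,1)$.
\begin{enumerate}
\item[(i)] If $|\Omega|<\infty$, then for $s\in(0,\sigma]$
\[
|s\Per_s(E;\Omega)-\mu_s(E)|\le s\big(\Per_\sigma(E;\Omega)+|\Omega|^2\big)+C(n)\int_\Omega\min\{1,s\log(2+|x|)\}\,dx.
\]
\item[(ii)] If $\Omega\subseteq B_R$, then $|P_k(E)|\le\sigma^{-k}\big(\Per_\sigma(E;\Omega)+C(n,\sigma,R)\big)$ and
\begin{equation}\label{series}
\Per_s(E;\Omega)=\frac{\mu_s(E)}s+\sum_{k=0}^\infty P_k(E)\,s^k\qquad\text{for }s\in(0,\sigma).
\end{equation}
\end{enumerate}
\end{theorem}

The right-hand side in (i) tends to $0$. Thus Theorems 2.5 and 2.7 of \cite{DFPV} hold for every $\Omega$ of finite measure.

We turn to minimizers. After a dilation, we assume from now on that
\begin{equation}\label{hyp}
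\Omega\subseteq B_1\quad\text{and}\quad\Per_\sigma(\Omega)<\infty\quad\text{for some }\sigma\in(0,1).
\end{equation}
Fix a datum $G\subseteq\CC\Omega$. For $A\subseteq\Omega$, $s\in[0,\sigma]$ and $\lambda\in\R$, set
\begin{align*}
g_s(x)&:=\int_{\CC\Omega}(1-2\chi_G(y))\big[K_s(x-y)-\chi_{\CC B_1}(y)K_s(y)\big]\,dy,\\
F_{s,\lambda}(A)&:=L_s(A,\Omega\setminus A)+\int_Ag_s+\lambda|A|=R_s(A\cup G)-R_s(G)+\lambda|A|.
\end{align*}
With $\lambda_s:=(\omega-2\alpha_s(G))/s$, we have for $s>0$
\begin{equation}\label{split}
\Per_s(A\cup G;\Omega)=\frac{\alpha_s(G)|\Omega|}s+R_s(G)+F_{s,\lambda_s}(A).
\end{equation}
So $A\cup G$ is \emph{$s$-minimal} in $\Omega$ exactly when $A$ minimizes $F_{s,\lambda_s}$. We denote the minimal value of \eqref{split} by $m(s)$.

Let $\MM(\lambda)$ be the set of minimizers of $F_{0,\lambda}$. We call $A\cup G$ \emph{$0$-minimal} if $A\in\MM(\lambda)$ for some $\lambda\in\R$. We also put
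\[
p_k(A):=P_k(A\cup G),\qquad e(\lambda):=\min_{A\subseteq\Omega}\big(p_0(A)+\lambda|A|\big).
\]
The functional $p_0$ is the $\Gamma$-limit found in \cite{DPPP}.

\begin{theorem}\label{T2}
Assume \eqref{hyp} and let $\tau:=\sigma/10$. There is $C_0$, depending only on $n$, $\sigma$ and $\Per_\sigma(\Omega)$, such that for all $G$, all $s\in[0,\sigma/2]$ and all $\lambda\in\R$, every minimizer of $F_{s,\lambda}$ belongs to
\[
\KK:=\{A\subseteq\Omega:\ \Per_\tau(A)\le C_0\}.
\]
In particular, $s$-minimal sets $E_s$ have $\Per_\tau(E_s;\Omega)$ bounded independently of $s$ and $G$.

Conversely, let $\Omega\subseteq B_1$ be any open set and let $E_s$ be $s$-minimal with datum $\CC B_2$. If $\Per_\tau(E_s;\Omega)$ stays bounded as $s\searrow0$ for some $\tau\in(0,1)$, then $\Per_\tau(\Omega)<\infty$.
\end{theorem}

Open sets violating \eqref{hyp} exist, by \cite[Example 2.10]{DFPV}.

\begin{theorem}\label{T3}
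Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] For all $N\ge0$ and $s\in(0,\tau/2]$,
\[
\Big|m(s)-\frac{\alpha_s(G)|\Omega|}s-\min_{A\in\KK}\Big(\lambda_s|A|+\sum_{k=0}^Np_k(A)s^k\Big)\Big|\le C\Big(\frac s\tau\Big)^{N+1},
\]
with $C$ independent of $G$ and $N$. For $N=0$ the minimum equals $e(\lambda_s)$.
\item[(ii)] If $\lambda_s=\lambda+\lambda's+o(s)$, then the functionals
\[
\Phi_s(A):=\frac1s\Big(\Per_s(A\cup G;\Omega)-\frac{\alpha_s(G)|\Omega|}s-e(\lambda)\Big)
\]
$\Gamma$-converge in $L^1(\Omega)$ to the functional $\Phi$ equal to $p_1(A)+\lambda'|A|$ on $\MM(\lambda)$ and to $+\infty$ elsewhere. All cluster points of $s$-minimal sets minimize $\Phi$, and
\[
m(s)=\frac{\alpha_s(G)|\Omega|}s+e(\lambda)+s\min\Phi+o(s).
\]
\end{enumerate}
\end{theorem}

Part (i) does not require $\alpha_s(G)$ to converge. In (ii), $m(s)$ agrees up to $o(s)$ with the series \eqref{series} of one fixed $0$-minimal set. This cannot be improved to $o(s^2)$.

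\begin{example}\label{EX}
Let $n\ge2$ and $\Omega=B_1$. There is a datum $G$, with $\lambda_s$ analytic and vanishing at $s=0$, such that for all small $s$
\[
m(s)\le\Per_s(A\cup G;\Omega)-s^2\qquad\text{for every }A\in\MM(0).
\]
\end{example}

Below, $\partial E$ is the set of points all of whose neighborhoods meet both $E$ and $\CC E$ in positive measure, and $\Per$ is the classical perimeter.

\begin{theorem}\label{T4}
Let $n\ge2$. There are $c,C,\eps,\gamma>0$, depending only on $n$, such that the following holds for all $s\in[0,1/2]$ and all sets $E$ that are $s$-minimal in $B_r(x)$.
\begin{enumerate}
\item[(a)] $\Per(E;B_{r/2}(x))\le Cr^{n-1}$. If $x\in\partial E$, then $|E\cap B_r(x)|\ge cr^n$ and $|B_r(x)\setminus E|\ge cr^n$.
\item[(b)] If $|(E\triangle H)\cap B_r(x)|\le\eps r^n$ for a half-space $H$ with $x\in\partial H$, then in $B_{cr}(x)$ the set $E$ is the supergraph over $\partial H$ of a function $f$ with $|\nabla f|\le1$ and $[\nabla f]_{C^\gamma}\le Cr^{-\gamma}$.
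\item[(c)] $\partial E\cap B_r(x)$ is $C^{1,\gamma}$ outside a relatively closed singular set of zero $\HH^{n-2}$ measure. In particular, there are no singular points if $n=2$.
\end{enumerate}
\end{theorem}

For $s>0$, the uniform perimeter bound is due to \cite{Tsi}, refining \cite{CSV}. With constants depending on $s>0$, the other statements go back to \cite{CRS,SV}. What is new is their uniformity and the case $s=0$.

\begin{corollary}\label{COR}
Let $n\ge2$ and let $\Omega$ be an open set satisfying \eqref{hyp}. Let $s_j\searrow0$ with $\lambda_{s_j}\to\lambda\in\R$, and let $E_j$ be $s_j$-minimal with datum $G$. Along a subsequence, $E_j$ converges in $L^1(\Omega)$ to $E=A\cup G$ with $A\in\MM(\lambda)$. Moreover, locally in $\Omega$, $\partial E_j\to\partial E$ in the Hausdorff sense, the convergence is $C^1$ near each regular point of $\partial E$, and the classical perimeter measures converge weakly.
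\end{corollary}

\begin{theorem}\label{T5}
Let $\Omega\subseteq B_1$ be open with $C^{1,\beta}$ boundary, and let
\[
h(G):=\sup\big\{-F_{0,0}(A)/|A|:\ A\subseteq\Omega,\ |A|>0\big\}.
\]
There are $C,s_0>0$, depending only on $\Omega$, such that $|h(G)|\le C$ for every $G$, and:
\begin{enumerate}
\item[(i)] if $s<s_0$ and $\lambda_s>h(G)+Cs$, then every $s$-minimal set is empty in $\Omega$;
\item[(ii)] given $\lambda<h(G)$, for all small $s$ with $\lambda_s\le\lambda$ no $s$-minimal set is empty in $\Omega$.
\end{enumerate}
\end{theorem}

If $\limsup\alpha_s(G)<\omega/2$, then $\lambda_s\to+\infty$, so complete stickiness always occurs for small $s$. The transition takes place at $\alpha_s(G)=\omega/2-h(G)s/2+o(s)$.

We do not identify the coefficient of $s^2$ in $m(s)$, and we do not claim that $\tau$ and $\gamma$ are optimal. At $s=0$, statement (c) is weaker than the dimension bound $n-3$ known for $s>0$.

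\section{Proofs}\label{S3}

\subsection{Proof of Theorem \ref{T1}}
The term subtracted in \eqref{R} integrates to $\mu_s(E)/s$, and the other one to $\Per_s(E;\Omega)$. Hence
\[
\Per_s(E;\Omega)=\mu_s(E)/s+R_s(E).
\]

(i) Let $k_s:=K_s\chi_{\CC B_1}$ and $T_s(x):=\int|k_s(x-y)-k_s(y)|\,dy$. The part of $K_s(x-y)$ with $|x-y|\le1$ contributes at most $\Per_\sigma(E;\Omega)$ to $R_s(E)$. Therefore
\[
|R_s(E)|\le\Per_\sigma(E;\Omega)+|\Omega|^2+\int_\Omega T_s.
\]
Clearly $T_s\le2\omega/s$. Put $\rho:=2+2|x|$. The region $|y|<\rho$ contributes at most $2\omega\log(2\rho)$ to $T_s(x)$. For $|y|\ge\rho$ the integrand is at most $C|x||y|^{-n-1}$. Thus $T_s(x)\le C\log(2+|x|)$, and (i) follows.

(ii) We may assume $R\ge1$. Let $s$ be complex with $|s|\le\sigma$. For $|y|\le2R$, the bracket in \eqref{R} is bounded in modulus by $(1-\chi_\Omega(y)/2)K_\sigma(x-y)+C$. For $|y|>2R$ it is bounded by $C|y|^{-n-1+\sigma}$. So $R_s(E)$ is holomorphic in $|s|<\sigma$ and bounded by $\Per_\sigma(E;\Omega)+C$. Its Taylor coefficients are the $P_k(E)$, and Cauchy's estimates conclude the proof.\hfill$\square$

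\subsection{Auxiliary observations}

\noindent\textbf{Observation 1.} The bounds just used, together with \eqref{hyp}, give $\int_\Omega|g_s|\le C$. They also show that the part of $R_s(A\cup G)$ with $y\notin\Omega$ is holomorphic in $|s|<\sigma$ and bounded uniformly in $A$ and $G$. Its Taylor coefficients are $L^1$-continuous in $A$, by dominated convergence. The remaining part is $L_s(A,\Omega\setminus A)$.

Consequently, $p_0$ and $p_1$ are bounded below and lower semicontinuous. Moreover, $\KK$ is compact in $L^1$ and each $p_k$ is continuous on $\KK$, since $|\log|z||^kK_0(z)=o(K_\tau(z))$ as $z\to0$.

\smallskip
\noindent\textbf{Observation 2.} Minimizers of $F_{s,\lambda}$ exist, also for $s=0$. Indeed, along a minimizing sequence,
\[
\iint_{|x-y|<1}|\chi_A(x)-\chi_A(y)|K_0(x-y)\le C.
\]
So $\chi_A$ is within $C/|\log\delta|$ in $L^1$ of its convolution with the normalized kernel $K_0\chi_{B_1\setminus B_\delta}$. This gives compactness, as in \cite{JW}, and Fatou's lemma applies.

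Comparing a minimizer $A$ with $\varnothing$ and with $\Omega$, we get
\begin{equation}\label{triv}
L_s(A,\Omega\setminus A)+\lambda|A|\le C,\qquad L_s(A,\Omega\setminus A)-\lambda|\Omega\setminus A|\le C.
\end{equation}
In particular $L_s(A,\Omega\setminus A)\le C$, whatever $\lambda$ is.

\smallskip
\noindent\textbf{Observation 3.} Changing the center or the radius in the subtracted term $\chi_{\CC B_1}K_s$ changes $g_s$ by a constant, which can be absorbed in $\lambda$. Hence $0$-minimality makes sense in any ball. Like $s$-minimality for $s>0$, it is preserved by rigid motions, dilations, complementation and restriction to smaller balls. When $\Omega=B_1$, the function $g_s$ is smooth in $B_1$, and its derivatives in $x$ and $s\in[0,1/2]$ are locally bounded independently of $G$.

\smallskip
\noindent\textbf{Observation 4.} This is the deformation argument of \cite{SV,CSV}. Let $\Omega=B_1$, $s\in[0,1/2]$, and let $A,A'$ minimize $F:=F_{s,\lambda}$. For $\eta\in C_c^\infty(B_1)$ and $|v|=1$, put $\Psi_t:=\mathrm{id}+t\eta v$ and $A_t:=\Psi_t(A)$. Then, for small $t$,
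\begin{equation}\label{def}
L_s(A_t\setminus A',A'\setminus A_t)\le C(n,\eta)\,t^2.
\end{equation}
Indeed, the Jacobian is $J_t=1+t\partial_v\eta$, so $|A_t|$ is affine in $t$. Also,
\[
\big|\partial_t^2\big[K_s(\Psi_tx-\Psi_ty)J_t(x)J_t(y)\big]\big|\le CK_s(x-y).
\]
By \eqref{triv} and Observation 3, $F(A_t)+F(A_{-t})-2F(A)\le Ct^2$. By minimality, $F(A_t)\le F(A)+Ct^2$. Now \eqref{def} follows from the identity
\[
F(A_t\cup A')+F(A_t\cap A')+2L_s(A_t\setminus A',A'\setminus A_t)=F(A_t)+F(A').
\]

\subsection{Proof of Theorem \ref{T2}}
Let $A$ minimize $F_{s,\lambda}$ and let $0<|z|\le1$. Put $A_z:=A+z$, $\Omega_z:=\Omega+z$ and
\[
D:=A_z\setminus A,\qquad D':=A\setminus A_z,\qquad S:=D\cap\Omega\subseteq\Omega\cap\Omega_z.
\]
We compare $A$ with $A\cup S$ and with $A\setminus(S-z)$. All the terms are finite by \eqref{hyp} and \eqref{triv}, and we obtain
\begin{align*}
0&\le L_s(S,\Omega\setminus(A\cup S))-L_s(S,A)+\int_S(g_s+\lambda),\\
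0&\le L_s(S,A_z\setminus S)-L_s(S,\Omega_z\setminus A_z)-\int_S(g_s(\cdot-z)+\lambda).
\end{align*}
In the sum $\lambda$ cancels, and a point $y\notin S$ is counted with weight $\chi_\Omega-\chi_{\Omega_z}+2\chi_D-2\chi_{D'}$. Since $D\setminus S\subseteq\Omega_z\setminus\Omega$,
\begin{equation}\label{key}
2L_s(S,D')\le2L_s(\Omega,\Omega_z\setminus\Omega)+L_s(\Omega_z,\Omega\setminus\Omega_z)+\int_{\Omega\cap\Omega_z}|g_s-g_s(\cdot-z)|.
\end{equation}

Average the inequality $|\Omega\triangle\Omega_z|\le|\Omega\triangle\Omega_w|+|\Omega\triangle\Omega_{z-w}|$ over $w\in B_{|z|}$. This gives
\[
|\Omega\triangle\Omega_z|\le C\Per_\sigma(\Omega)|z|^\sigma.
\]
Let $\rho:=|z|^{1/2}$ and separate the pairs at distance less than $\rho$ from the others. Each of the first two terms on the right of \eqref{key} is then at most
\[
C\rho^{\sigma-s}+C|z|^\sigma\rho^{-\sigma}\le C|z|^{\sigma/4}.
\]
For the last term, replace $K_s(x-y)$ by $\min\{K_s(x-y),\rho^{-n-s}\}$ in the definition of $g_s$. The error in $L^1(\Omega)$ is at most $\rho^{\sigma-s}\Per_\sigma(\Omega)$. The new function has Lipschitz constant at most $C\rho^{-1-s}\le C|z|^{-3/4}$. So this term too is at most $C|z|^{\sigma/4}$.

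On the left of \eqref{key}, $L_s(S,D')\ge c|S||D'|$. Furthermore $|D|=|D'|$ and $|S|\ge|D|-C|z|^\sigma$. Hence $|D'|\le C|z|^{\sigma/8}$, and
\[
\Per_\tau(A)=\int_{\R^n}|A\setminus A_z|\,K_\tau(z)\,dz\le C_0.
\]
Finally, $\Per_\tau(A\cup G;\Omega)\le\Per_\tau(A)+\Per_\tau(\Omega)$.

For the converse, let $G=\CC B_2$ and $A_s:=E_s\cap\Omega$. If $A'\Subset\Omega$ is a finite union of cubes, Theorem \ref{T1} gives $s\Per_s(A'\cup G;\Omega)\to\omega|\Omega\setminus A'|$. This limit can be made arbitrarily small. Since
\[
s\Per_s(E_s;\Omega)\ge sL_s(\Omega\setminus A_s,G)\ge c|\Omega\setminus A_s|,
\]
minimality forces $A_s\to\Omega$ in $L^1$. By Fatou's lemma,
\[
L_\tau(\Omega,B_2\setminus\Omega)\le\liminf_{s\searrow0}\Per_\tau(E_s;\Omega)<\infty.
\]
Thus $\Per_\tau(\Omega)<\infty$.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
By Theorem \ref{T2}, the minima defining $m(s)$ and $e(\lambda)$ can be taken over $\KK$. On $\KK$, Theorem \ref{T1}(ii) gives $|p_k|\le C\tau^{-k}$. This proves (i).

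For (ii), let $A\in\MM(\lambda)$. Then $A\in\KK$, so \eqref{series} gives $\Phi_s(A)\to\Phi(A)$. This is the $\Gamma$-limsup inequality.

For the $\Gamma$-liminf, we use $K_s(z)\ge(1-s\log|z|)K_0(z)$ on $\Omega\times\Omega$, and Observation 1 for the exterior part. Uniformly in $A\subseteq\Omega$,
\[
\Phi_s(A)\ge\frac{p_0(A)+\lambda|A|-e(\lambda)}s+p_1(A)+\lambda'|A|-o(1).
\]
The numerator is nonnegative and lower semicontinuous, and it vanishes exactly on $\MM(\lambda)$. Also, $p_1$ is lower semicontinuous and bounded below. The $\Gamma$-liminf inequality follows. The minimizers of $\Phi_s$ lie in the compact set $\KK$, which yields the remaining claims.\hfill$\square$

\subsection{Construction of Example \ref{EX}}
Let $H:=\{x_n>0\}$ and $S:=H\cap B_1$. Write $F^H$ for the functionals with datum $H\setminus B_1$, for which $\lambda_s=0$. By symmetry, $F^H_{0,0}(\varnothing)=F^H_{0,0}(B_1)=0$.

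For $s>0$, antisymmetry gives $\int_S\int_{\CC S}\sgn(x_n-y_n)K_s(x-y)\,dy\,dx=0$. Therefore
\[
F^H_{s,0}(S)=-2\int_S\int_{\{y\notin S,\ 0<y_n<x_n\}}K_s(x-y)\,dy\,dx.
\]
Letting $s\searrow0$, we find $F^H_{0,0}(S)=:-2c_0<0$.

The set $\mathcal N:=\{A\in\KK:F^H_{0,0}(A)\le-c_0\}$ is compact and contains neither $\varnothing$ nor $B_1$. So there is a finite family of fields $X\in C_c^\infty(B_1;\R^n)$ such that each $A\in\mathcal N$ satisfies $\int_A\operatorname{div}X>1$ for one of them.

For $\ell$ large, we obtain $G$ from $H\setminus B_1$ by adding $\{e^\ell<|y|<e^{2\ell}\}\setminus H$ and removing $\{e^{2\ell}<|y|<e^{3\ell}\}\cap H$. Then
\[
\lambda_s=-\omega e^{-s\ell}(1-e^{-s\ell})^2/s=-\omega\ell^2s+O(s^2).
\]
The function $g_0$ changes by $O(e^{-\ell})$, so $\MM(0)\subseteq\mathcal N$ for large $\ell$.

Take $A\in\MM(0)$, the corresponding $X$, and $A_t:=(\mathrm{id}+tX)(A)$. Let
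\[
\phi(s,t):=F_{s,0}(A_t)-F_{s,0}(A).
\]
We change variables as in Observation 4 and use $\Per_\tau(A)\le C_0$. This shows that the second derivatives of $\phi$ are bounded near $(0,0)$, independently of $A$ and $\ell$. We have $\phi(s,0)=0$, and $\partial_t\phi(0,0)=0$ by minimality. Hence $\phi(s,s)\le Cs^2$.

For small $s$, also $|A_s|-|A|\ge s/2$ and $\lambda_s\le-\omega\ell^2s/2$. Thus
\[
F_{s,\lambda_s}(A_s)-F_{s,\lambda_s}(A)\le(C-\omega\ell^2/4)s^2\le-s^2
\]
once $\ell$ is fixed large enough. We conclude by \eqref{split}.\hfill$\square$

\subsection{Proof of Theorem \ref{T4}(a)}
Throughout the proof of Theorem \ref{T4}, constants depend only on $n$. Let $B_r(x)=B_1$ and $A:=E\cap B_1$.

Apply \eqref{def} with $A'=A$ and $\eta=1$ on $B_{3/4}$. The measures $a,b$ of the parts of $(E+tv)\setminus E$ and $E\setminus(E+tv)$ in $B_{1/2}$ satisfy $ab\le Ct^2$. Since also $|a-b|\le C|t|$, we get $a+b\le C|t|$. This is the perimeter bound.

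Next we claim that, for a small $\delta>0$,
\begin{equation}\label{decay}
|A|\le\delta\quad\Longrightarrow\quad|A\cap B_{1/2}|\le2^{-n-1}|A|.
\end{equation}
If $|A|\le\delta$, the second inequality in \eqref{triv} gives $\lambda\ge-C$. For $\rho\in(1/2,3/4)$ let $S:=A\cap B_\rho$. Comparing $A$ with $A\setminus S$,
\[
L_s(S,B_1\setminus A)\le L_s(S,A\setminus S)+C|S|.
\]
If $|B_t|=\delta$, then by rearrangement $\int_{B_{1/4}(y)\setminus A}K_s(y-\cdot)\ge\omega\log(1/(4t))$ for $y\in S$. For small $\delta$ this exceeds $C+1$, so $|S|\le L_s(S,A\setminus S)$.

A pair $y,y'$ is separated by $\partial B_\rho$ for a set of $\rho$ of length at most $|y-y'|$. Integrating in $\rho$, we get
\[
|A\cap B_{1/2}|\le C\iint_{A\times A}|y-y'|^{\frac12-n}\le C|A|^{1+\frac1{2n}},
\]
which proves \eqref{decay}.

Now suppose $|A|\le2^{-n}\delta$. By Observation 3 we can iterate \eqref{decay} in the balls $B_{2^{-k}}(y)$, $k\ge1$, for any $y\in B_{1/2}$. So $E$ has density zero at every point of $B_{1/2}$, and $0\notin\partial E$. The same argument applies to $\CC E$.\hfill$\square$

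\smallskip
By the relative isoperimetric inequality, (a) also gives $\Per(E;B_r(x))\ge cr^{n-1}$ for $x\in\partial E$.

\subsection{Proof of Theorem \ref{T4}(b) for $s>0$}
We use the following result of \cite{CRS,SV,BFV}, and only qualitatively. For $s\in(0,1)$, the boundary of an $s$-minimal set is $C^\infty$ in the interior, outside a relatively closed set of Hausdorff dimension at most $n-3$, which is empty if $n=2$.

We shall work with the Jacobi fields $\nu\cdot v$, which also play a central role in \cite{CC}. Let $E$ be $s$-minimal in $B_4$. Let $A:=E\cap B_1$, let $\Sigma$ be the reduced boundary of $A$ in $\R^n$, and let $\nu$ be its inner normal. By (a),
\begin{equation}\label{AR}
\HH^{n-1}(\Sigma\cap B_\rho(y))\le C\rho^{n-1}\qquad\text{for all $y$ and $\rho$}.
\end{equation}
For $|v|\le2$, put $w:=\nu\cdot v$ and $W^\pm:=w^\pm\HH^{n-1}\llcorner\Sigma$, so that $W:=W^+-W^-=\partial_v\chi_A$.

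\begin{lemma}\label{L1}
For every Lipschitz function $\eta$ with compact support in $B_{1/2}$,
\begin{equation}\label{cacc}
\int\eta^2\,(K_s*W^+)\,dW^-\le\frac12\iint(\eta(x)-\eta(y))^2K_s(x-y)\,dW^-dW^-+C\int\eta^2dW^-.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: second variation.} Let $\psi\in C_c^\infty(B_3)$ be a radial cutoff equal to $1$ on $B_2$, and let $k:=\psi K_s$. For $A'\subseteq B_1$,
\[
F_{s,\lambda_s}(A')=\iint_{A'\times\CC A'}k(x-y)+\int_{A'}q,
\]
where $q$ is smooth in $B_1$ and $|\nabla q|\le C$ in $B_{1/2}$. Let $\varphi\in C_c^\infty(B_{1/2})$ and $A_t:=(\mathrm{id}+t\varphi v)(A)$.

Replace $k$ for a moment by $k_\delta:=\psi(z)(|z|^2+\delta^2)^{-(n+s)/2}$, and choose a smooth $\Theta$ with $\partial_v^2\Theta=k_\delta$. Changing variables and integrating by parts in $x$ and in $y$,
\[
\iint_{A_t\times\CC A_t}k_\delta=\|k_\delta\|_{L^1}|A_t|+\iint\Theta\big(x-y+t(\varphi(x)-\varphi(y))v\big)\,dW\,dW.
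\]
Since $|A_t|$ is affine, the second derivative at $t=0$ is $\iint(\varphi(x)-\varphi(y))^2k_\delta\,dW\,dW$.

Both expressions of this derivative pass to the limit as $\delta\to0$ by dominated convergence. On the left we use the kernel bound of Observation 4, and on the right \eqref{AR}. In the same way, the second derivative of $\int_{A_t}q$ is $-\int\varphi^2\partial_vq\,dW$. By minimality,
\begin{equation}\label{stab}
\iint(\varphi(x)-\varphi(y))^2K_s(x-y)\,dW\,dW+C\int\varphi^2\,d|W|\ge0.
\end{equation}
By mollification and \eqref{AR}, this extends to Lipschitz $\varphi$.

\emph{Step 2: $\supp\eta$ avoids the singular set.} Let $T_\delta(a):=\min\{a/\delta,1\}$. The function $\varphi:=\eta\,T_\delta(w^-)$ on $\Sigma$ has a Lipschitz extension supported in $B_{1/2}$, and it vanishes $W^+$-a.e. So \eqref{stab} gives \eqref{cacc} with $\varphi$ in place of $\eta$.

As $\delta\to0$, $\varphi\to\eta$ $W^-$-a.e. For $a,b\ge0$ one has
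\[
(T_\delta(a)-T_\delta(b))^2ab\le2(a-b)^2,
\]
as is seen by taking $a<\min\{b,\delta\}$ and distinguishing $b\le2\delta$ from $b>2\delta$. Moreover, $|w(x)-w(y)|\le C_{E,\eta}|x-y|$ for $x\in\Sigma\cap\supp\eta$ and $y\in\Sigma$. By \eqref{AR} and dominated convergence,
\[
\iint\eta^2(x)\big(T_\delta(w^-(x))-T_\delta(w^-(y))\big)^2K_s(x-y)\,dW^-dW^-\longrightarrow0.
\]
We obtain \eqref{cacc} from the triangle inequality on the right and Fatou's lemma on the left.

\emph{Step 3: general $\eta$.} Cover the singular points in $\supp\eta$ by finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^{n-2-s}$ arbitrarily small. Let $\theta_i\in[0,1]$ vanish on $B_{r_i}(x_i)$, equal $1$ outside $B_{2r_i}(x_i)$, and be $r_i^{-1}$-Lipschitz. Put $\theta:=\min_i\theta_i$. By \eqref{AR},
\[
\iint(\theta(x)-\theta(y))^2K_s\,dW^-dW^-\le C\sum r_i^{n-2-s},\qquad W^-(\{\theta\ne1\})\le C\sum r_i^{n-1}.
\]
We apply Step 2 to $\eta\theta$ and pass to the limit in the same way.
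\end{proof}

The left-hand side of \eqref{cacc} is linear in $W^-$, while the main term on the right is quadratic. The next lemma exploits this.

\begin{lemma}\label{L2}
There is $\Lambda=\Lambda(n)$ with the following property. Let $B:=B_r(x_0)\subseteq B_{1/2}$ and $M>0$. Suppose that, a.e.\ on $\Sigma\cap B$,
\[
w^-\le M\quad\text{and}\quad r^{1+s}K_s*W^+\ge\Lambda M,
\]
and that
\[
r^{1+s}\Big(1+\int_{\CC B}K_s(y-x_0)\,dW^-(y)\Big)\le M.
\]
Then $w\ge0$ a.e.\ on $\Sigma\cap B_{r/2}(x_0)$.
\end{lemma}

\begin{proof}
Rescale $B$ to $B_1$ and let $V:=W^-/M$. The constant $C$ in \eqref{cacc} becomes $Cr^{1+s}\le CM$. So, for $\eta$ supported in $B_1$,
\begin{equation}\label{V}
(\Lambda-C)\int\eta^2dV\le\frac12\iint(\eta(x)-\eta(y))^2K_s(x-y)\,dV\,dV.
\end{equation}
Also $V(B_\rho(y)\cap B_1)\le C\rho^{n-1}$ and $\int_{\CC B_1}K_s\,dV\le1$.

Fix $y_0\in B_{1/2}$. Put $\rho_j:=2^{-j-2}$, $U_j:=B_{\rho_j}(y_0)$ and $b_j:=V(U_j)$, so that $b_0\le C_1=C_1(n)$. We prove by induction that $b_j\le C_12^{-4nj}$.

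Assume this up to $j$. Take $\eta$ equal to $1$ on $U_{j+1}$, supported in $\overline{B_{3\rho_j/4}(y_0)}$, and $4/\rho_j$-Lipschitz. For $x\in\supp\eta$,
\[
\int_{\CC U_j}K_s(x-y)\,dV(y)\le C\Big(1+\sum_{i<j}\rho_i^{-n-1}b_i\Big)\le C.
\]
So the pairs outside $U_j\times U_j$ can be absorbed in the left-hand side of \eqref{V}.

For $x\in U_j$, splitting at $|x-y|=b_j^{1/n}$ gives
\[
\int_{U_j}|x-y|^{\frac32-n}\,dV(y)\le Cb_j^{1/(2n)}\le C4^{-j}.
\]
Hence $(\Lambda-C)b_{j+1}\le C4^j\cdot4^{-j}b_j$, and the induction closes for large $\Lambda$.

Thus $V(B_\rho(y_0))\le C\rho^{4n}$ for all $y_0\in B_{1/2}$ and all small $\rho$. By covering, $V(B_{1/2})=0$.
\end{proof}

To prove (b), we may assume $B_r(x)=B_4$ and $H=\{x_n>0\}$.

\smallskip
\emph{Lipschitz bound.} By (a), $E$ coincides with $H$ in $B_1\setminus\{|x_n|\le\eps'\}$, where $\eps':=C\eps^{1/n}$. Let $v=e_n+v'$ with $v'\perp e_n$ and $|v'|\le1$, and let $y\in\Sigma\cap B_{1/2}$.

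Every line parallel to $v$ through the disc $\{(z',0):|z'-y'|<\eps'\}$ passes from $\CC E$ to $E$ inside $B_{8\eps'}(y)$. So $W^+(B_{8\eps'}(y))\ge c(\eps')^{n-1}$, and $K_s*W^+(y)\ge c/\eps'$.

For small $\eps$, Lemma \ref{L2} applies with $B=B_{1/2}$ and $M=C$. It gives $\nu\cdot v\ge0$ in $B_{1/4}$ for all such $v$. Hence $E$ is there the supergraph of a $1$-Lipschitz function $f$, and $\nu_n\ge1/\sqrt2$.

\smallskip
\emph{H\"older bound.} The induction follows the scheme of \cite{Sil}. Fix $x_0\in\partial E\cap B_{1/16}$ and a partial derivative $p:=\partial_lf=-\nu_l/\nu_n$, regarded as a function on $\Sigma\cap B_{1/4}$. Let $r_j:=2^{-j-3}$. Let $\kappa\in(0,1/4)$ be small, and choose $j_0$ with $2^{-j_0}\le\kappa$. Put $\ell_j:=2(1-\kappa)^{(j-j_0)^+}$.

We construct nested intervals $I_j$ of length $\ell_j$ such that $p\in I_j$ a.e.\ on $\Sigma\cap B_{r_j}(x_0)$. For $j\le j_0$ take $I_j=[-1,1]$.

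Suppose that $I_j=[a_j,a_j+\ell_j]$ is constructed, with $j\ge j_0$. Suppose also that $p\ge a_j+\ell_j/2$ on at least half of $\Sigma\cap B_{r_j}(x_0)$; the other case is symmetric. Let $a:=a_j+\kappa\ell_j$ and $v:=-e_l-ae_n$, so that $w=\nu_n(p-a)$ in $B_{1/4}$.

For $i\le j$ we have $w^-\le\kappa\ell_j+\ell_i-\ell_j$ on $\Sigma\cap B_{r_i}(x_0)$. Also $2^{-j}\le\kappa\ell_j$. By \eqref{AR}, the left-hand side of the last hypothesis of Lemma \ref{L2}, for $B=B_{r_j}(x_0)$, is at most
\[
C2^{-j}+C\ell_j\sum_{m\ge1}2^{-m}\big(\kappa+(1-\kappa)^{-m}-1\big)\le C\kappa\ell_j.
\]
On the other hand, $w\ge\ell_j/8$ on a subset of $\Sigma\cap B$ of measure at least $cr_j^{n-1}$. So $r_j^{1+s}K_s*W^+\ge c\ell_j$ on $B$.

For $\kappa=\kappa(n)$ small, Lemma \ref{L2} applies with $M=C\kappa\ell_j$. It gives $p\ge a$ on $\Sigma\cap B_{r_{j+1}}(x_0)$, and we take $I_{j+1}:=[a,a_j+\ell_j]$. This proves (b), with $2^{-\gamma}=1-\kappa$.\hfill$\square$

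\subsection{Proof of Theorem \ref{T4}(b) for $s=0$}
We may assume $B_r(x)=B_2$. Then $A:=E\cap B_1$ minimizes $F_{0,\lambda}$ in $B_1$, with datum $E\setminus B_1$, for some $\lambda$.

We first show that it is the only minimizer. If $A'$ is another one, then $E':=A'\cup(E\setminus B_1)$ minimizes the same functional as $E$ in $B_2$. Exchanging their roles if needed, we assume $|E'\setminus E|>0$.

For small $\eps$, $\chi_E$ is not constant in the connected annulus $B_2\setminus\overline{B_1}$. So there are a ball $B'$ compactly contained in the annulus and a unit vector $v$ such that $\partial_v\chi_E$ has nonzero positive part in $B'$. Then $|(E\setminus(E+tv))\cap B'|\ge c_Et$ for small $t>0$.

Deform $E'$ as in Observation 4, with $\eta$ supported in the annulus and equal to $1$ near $\overline{B'}$. The left-hand side of \eqref{def} is then at least a positive multiple of $t\,|E'\setminus E|$. This is impossible for small $t$.

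Now let $G_s$ coincide with $E$ in $B_{1/s}\setminus B_1$, and choose it outside $B_{1/s}$ so that
\[
\int_{\CC B_1}(1-2\chi_{G_s})K_s=\lambda.
\]
This is possible for small $s$. Indeed, the outer region can contribute any value of modulus at most $\omega s^{s-1}$, while the inner one contributes at most $\omega|\log s|$ in modulus.

The corresponding potentials $g_s$ converge to $g_0$ in $L^1(B_1)$. By Theorem \ref{T2} and Observation 1, the $s$-minimal sets with data $G_s$ converge in $L^1(B_1)$, along subsequences, to minimizers of $F_{0,\lambda}$, hence to $A$. After decreasing $\eps$, they satisfy the hypothesis of (b) in $B_1$ for small $s$. The uniform estimate passes to the limit.\hfill$\square$

\subsection{Proof of Theorem \ref{T4}(c) and Corollary \ref{COR}}
By scaling and covering, it suffices to consider $B_{1/2}$, with $E$ $s$-minimal in $B_4$. Let $\Sigma$ and $W^\pm$ be as above.

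In $B_{1/2}$, the measures $t^{-1}\chi_{E\setminus(E+tv)}\,dx$ and $t^{-1}\chi_{(E+tv)\setminus E}\,dx$ are bounded. As $t\searrow0$, their weak limits have difference $W$, so they dominate $W^+$ and $W^-$. Lower semicontinuity in \eqref{def} gives
\[
\iint_{B_{1/2}\times B_{1/2}}K_0(y-y')\,dW^+dW^-\le C.
\]
We integrate over $v\in S^{n-1}$ and use $\int_{S^{n-1}}(\nu\cdot v)^+(\nu'\cdot v)^-\,dv\ge c|\nu-\nu'|^3$. It follows that
\[
d\mathcal Q:=|\nu(y)-\nu(y')|^3|y-y'|^{-n}\,d\HH^{n-1}(y)\,d\HH^{n-1}(y')
\]
is a finite measure on $(\Sigma\cap B_{1/2})^2$.

Let $x\in\partial E\cap B_{1/2}$ satisfy $\liminf_{\rho\to0}\rho^{2-n}\mathcal Q(B_\rho(x)^2)=0$. By the upper and lower area bounds, there are unit vectors $e_\rho$ with
\[
\rho^{1-n}\int_{\Sigma\cap B_\rho(x)}|\nu-e_\rho|\,d\HH^{n-1}\to0
\]
along a sequence of radii. A subsequence of the sets $(E-x)/\rho$ converges in $L^1(B_1)$. The gradient of the limit is a nonnegative measure times a fixed vector. By the density estimates, the limit is a half-space whose boundary contains $0$. So $x$ is regular, by (b).

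Hence each singular point satisfies $\mathcal Q(B_\rho(x)^2)\ge\rho^{n-2}/i$ for some $i\in\mathbb N$ and all small $\rho$. For fixed $i$, Vitali's covering lemma bounds the $\HH^{n-2}$ measure of such points by
\[
Ci\lim_{\delta\to0}\mathcal Q(\{|y-y'|<\delta\})=0.
\]
This proves (c).

We come to Corollary \ref{COR}. The functionals $F_{s_j,\lambda_{s_j}}$ converge uniformly on the compact set $\KK$ to $F_{0,\lambda}$, which is continuous there. With Theorem \ref{T2}, this gives the $L^1$ convergence to an element of $\MM(\lambda)$.

The density estimates in (a) turn it into local Hausdorff convergence of the boundaries. Near a regular point of $\partial E$, the hypothesis of (b) holds for $E_j$ in a fixed small ball when $j$ is large. This gives $C^1$ convergence.

Finally, compact parts of the singular set can be covered by finitely many balls with $\sum r_i^{n-1}$ arbitrarily small. By (a), these balls carry uniformly little perimeter. So the perimeter measures converge.\hfill$\square$

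\subsection{Proof of Theorem \ref{T5}}
We use a nonlocal calibration in the spirit of \cite{Cab}, localized near $\partial\Omega$. Take $\varrho\in C^{1,\beta}(\R^n)$ with $\Omega=\{\varrho>0\}$ and $\nabla\varrho\ne0$ on $\partial\Omega$. Take a Lipschitz function $\theta\in[0,1]$, compactly supported in $\{\nabla\varrho\ne0\}$ and equal to $1$ within distance $\delta\le1$ of $\partial\Omega$. Put
\[
\zeta(x,y):=\theta(x)\theta(y)\sgn(\varrho(x)-\varrho(y)).
\]
Then $\zeta$ is antisymmetric and $|\zeta|\le1$. Also, $\zeta=1$ when $x\in\Omega$, $y\notin\Omega$ and $|x-y|<\delta$.

For $x\in\supp\theta$, the sign of $\varrho(x)-\varrho(x+re)$ equals that of $-\nabla\varrho(x)\cdot e$, except for $e$ in a subset of $S^{n-1}$ of measure at most $Cr^\beta$. So $|\int_{S^{n-1}}\zeta(x,x+re)\,de|\le Cr^\beta$. For $s\le\beta/2$, the function
\[
Z_s(x):=\int_0^\delta r^{-1-s}\int_{S^{n-1}}\zeta(x,x+re)\,de\,dr
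\]
therefore satisfies $|Z_s|\le C$ and $|Z_s-Z_0|\le Cs$.

Let $A\subseteq\Omega$ have finite energy, and let $u:=1-2\chi_G$. By antisymmetry, first with a truncated kernel,
\[
\int_AZ_s=\int_A\int_{B_\delta(x)\setminus A}\zeta(x,y)K_s(x-y)\,dy\,dx.
\]
Consequently
\begin{align*}
F_{s,0}(A)={}&\int_A\int_{B_\delta(x)\setminus A}\big(u(y)+\zeta(x,y)\big)K_s(x-y)\,dy\,dx-\int_AZ_s\\
&+\int_A\int_{\CC A}u(y)\big[(\chi_{\CC B_\delta}K_s)(x-y)-(\chi_{\CC B_1}K_s)(y)\big]\,dy\,dx.
\end{align*}
In the first integral $u+\zeta\ge0$, because $u=1$ in $\Omega$ and $\zeta=1$ for $y\notin\Omega$. So this term is nonnegative and nondecreasing in $s$. The other two terms are bounded by $C|A|$, and they differ from their values at $s=0$ by at most $Cs|A|$. Thus
\[
F_{0,0}(A)\ge-C|A|,\qquad F_{s,0}(A)\ge F_{0,0}(A)-Cs|A|.
\]

The first inequality gives $h(G)\le C$, and testing with a fixed ball in $\Omega$ gives $h(G)\ge-C$. The second gives
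\[
F_{s,\lambda_s}(A)\ge(\lambda_s-h(G)-Cs)|A|.
\]
Since $F_{s,\lambda_s}(\varnothing)=0$, this proves (i).

If $\lambda<h(G)$, any $A\in\MM(\lambda)$ has $F_{0,\lambda}(A)<0$. By Theorem \ref{T2}, $A\in\KK$, so $F_{s,\lambda}(A)\to F_{0,\lambda}(A)$. For small $s$ with $\lambda_s\le\lambda$, we get $F_{s,\lambda_s}(A)<0$. This proves (ii).\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BFV} B. Barrios, A. Figalli, E. Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014).
\bibitem{BLV} C. Bucur, L. Lombardini, E. Valdinoci, \emph{Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).
\bibitem{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).
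\bibitem{CC} X. Cabr\'e, M. Cozzi, \emph{A gradient estimate for nonlocal minimal graphs}, Duke Math. J. 168 (2019).
\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).
\bibitem{CV} L. Caffarelli, E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. 248 (2013).
\bibitem{CG} M. Caselli, L. Gennaioli, \emph{Asymptotics as $s\to0^+$ of the fractional perimeter on Riemannian manifolds}, arXiv:2306.11590.
\bibitem{CSV} E. Cinti, J. Serra, E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019).
\bibitem{DFP} E. Davoli, A. Fanizza, M. Picerni, \emph{Closing the gap: Maz'ya--Shaposhnikova and asymptotics of fractional perimeters}, arXiv:2605.03955.
\bibitem{DNP} L. De Luca, M. Novaga, M. Ponsiglione, \emph{The $0$-fractional perimeter between fractional perimeters and Riesz potentials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).
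\bibitem{DPPP} L. De Luca, G. Palatucci, M. Piccinini, M. Ponsiglione, \emph{Asymptotics of fractional perimeters and first-order selection of minimizers with prescribed exterior datum}, arXiv:2611.36066.
\bibitem{DFPV} S. Dipierro, A. Figalli, G. Palatucci, E. Valdinoci, \emph{Asymptotics of the $s$-perimeter as $s\searrow0$}, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{JW} S. Jarohs, T. Weth, \emph{Local compactness and nonvanishing for weakly singular nonlocal quadratic forms}, Nonlinear Anal. 193 (2020).
\bibitem{MS} V. Maz'ya, T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. 195 (2002).
\bibitem{Pin} A. Pinamonti, \emph{Decoupling and tail laws for small-order metric-valued nonlocal energies: a structural view of the Maz'ya--Shaposhnikova formula}, arXiv:2610.01958.
\bibitem{SV} O. Savin, E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).
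\bibitem{Sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006).
\bibitem{Tsi} R. Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340.
\end{thebibliography}

\end{document}
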